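\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\St}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
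\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the Spectral Gap of Global Multiple SLEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A global multiple $\SLE_\kappa$ is characterized by its invariance under resampling one curve at a time. We make this characterization quantitative in the whole range $\kappa\in(0,8)$ where it holds. The resampling chain has a spectral gap bounded below in terms of $\kappa$ and the number of curves alone, however the marked points degenerate. The chain also converges exponentially fast in total variation, uniformly in the initial configuration. For $\kappa\le4$, the rate of this convergence does not depend on the marked points either.
\end{abstract}

\tableofcontents

\section{Introduction}

O.~Schramm singled out the chordal $\SLE_\kappa$ by conformal invariance and the domain Markov property~\cite{Sch}. For families of curves, a similar role is played by the requirement that each curve be a chordal $\SLE_\kappa$ given the others. V.~Beffara, E.~Peltola, and H.~Wu proved that this determines the law when $\kappa\le4$~\cite[Theorem~1.2]{BPW}. Their theorem has since been extended to all $\kappa<8$, and it fails for $\kappa\ge8$.

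The uniqueness proofs use the Markov chain that resamples the curves. In this article, we study how fast it converges. The main difficulty appears when groups of marked points come together. The curves then run side by side through many scales, and a coupling that has to succeed at all scales at once becomes exponentially unlikely. We show that the spectral gap nevertheless stays bounded away from zero.

\subsection{Global Multiple SLEs}

A \emph{polygon} is a simply connected domain $\Omega$ with locally connected boundary and $2N$ distinct marked prime ends. When $N=1$, it is a \emph{Dobrushin domain}. Our polygons come with a \emph{link pattern}, that is, a non-crossing partition of the marked points into $N$ pairs, called \emph{links}. Given curves $\eta_1,\dots,\eta_N$ joining these pairs, let $U_j$ be the component of $\Omega\setminus\bigcup_{i\ne j}\eta_i$ that agrees with $\Omega$ near both endpoints of $\eta_j$.

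\begin{definition}
A \emph{global $N$-$\SLE_\kappa$} is a law on such families under which, for every $j$, the domain $U_j$ exists and $\eta_j$ is a chordal $\SLE_\kappa$ in $U_j$ given the other curves.
\end{definition}

For $\kappa\in(0,8)$ there is exactly one such law, which we denote by $\QQ$ or $\QQ_\Omega$. Existence is proved in~\cite{KL,PW,Wu,AHSY,FLPW,AMY} and uniqueness in~\cite{IG2,MSW,BPW,Zhan}, in various ranges of $\kappa$ and $N$. Our main result is the following.

\begin{theorem}\label{thm:gap}
Let $\kappa\in(0,8)$ and $N\ge1$. There is a constant $C=C(\kappa,N)$ such that, for every polygon with $N$ links and every $f\in L^2(\QQ)$,
\[
\Var(f)\le C\sum_{j=1}^N\E\big[\Var(f\mid\eta_i:i\ne j)\big].
\]
\end{theorem}

Let $P_j$ be the kernel that resamples $\eta_j$ in $U_j$, and let $P=\frac1N\sum_jP_j$. The theorem says that $P$ has spectral gap at least $1/(CN)$ in every polygon. It is also a stable form of uniqueness. If $\nu\ll\QQ$ is a probability measure and $d$ is the Hellinger distance, then the choice $f=\sqrt{d\nu/d\QQ}$ gives
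\[
d(\nu,\QQ)^2\le2C\sum_jd(\nu,\nu P_j)^2 .
\]

\subsection{Mixing of the Resampling Chain}\label{sub:chain}

For $\kappa\le4$, the chain $P$ runs on families of disjoint crosscuts. For $\kappa>4$ the curves touch, and a chain started out of equilibrium may find $U_j$ pinched into a string of smaller domains. As in~\cite[Section~4.3]{BPW}, one then concatenates independent SLEs in these domains. Any measurable rule with the following property will do.
\begin{itemize}
\item[(R)] Let $A$ be the union of a boundary arc between the endpoints of $\eta_j$ and of the other curves that end on this arc. The new curve is contained in the union of $A$ and of independent SLEs in disjoint Dobrushin domains inside $\Omega$, each of which has one boundary arc in $A$.
\end{itemize}
The state space can be any measurable set of $N$-tuples that carries $\QQ$ and is preserved by the updates. Pinching does not occur under $\QQ$, so the rule plays no role in Theorem~\ref{thm:gap}.

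\begin{theorem}\label{thm:tv}
Let $\kappa\in(0,8)$. For every polygon there are $K<\infty$ and $\lambda>0$ such that
\[
\sup_x\|P^n(x,\cdot)-\QQ\|_{\mathrm{TV}}\le Ke^{-\lambda n}\qquad\text{for all }n\ge0.
\]
If $\kappa\le4$, then $\lambda$ can be chosen to depend only on $\kappa$ and $N$.
\end{theorem}

The closest earlier result is in~\cite{BPW}. It gives exponential convergence for $\kappa\le4$ and $N=2$, and for $N\ge3$ it treats a chain that resamples $N-1$ curves at once. The rates there depend on the polygon. For $\kappa\in(4,6]$, the key estimate~\cite[Lemma~3.5]{BPW} is obtained only by assuming convergence of random-cluster interfaces. Proposition~\ref{prop:avoid} below proves it for all $\kappa<8$. The uniqueness proofs for $\kappa\in(4,8)$ in~\cite{MSW,Zhan} give no rate. We know of no earlier bound that is uniform in the polygon.

We do not determine how $C$ grows with $N$, or how $K$ grows as the polygon degenerates. For $\kappa\in(4,8)$, we prove a rate independent of the polygon in $L^2$, but not in total variation from the worst initial state.

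Section~\ref{sec:pre} bounds the probability that an SLE in an arbitrary domain avoids an obstacle, in the spirit of the crossing conditions of~\cite{KS}. Section~\ref{sec:doeblin} combines this with the Doeblin argument of~\cite{BPW} and the order of updates used by D.~Zhan~\cite{Zhan}. Section~\ref{sec:decay} proves decay of correlations between scales by separation and coupling, a scheme going back to G.~Lawler's work~\cite{Law96}. In Section~\ref{sec:gap}, a two-block recursion as in~\cite{Mar} gives a gap of at least $c\ell^{-3/2}$ on $\ell$ scales. The IMS localization formula~\cite{Sim} then reduces the general case to this one with an error $C\ell^{-2}$. This last step is modeled on the finite-size criteria of~\cite{Kna,GM}. Lattice analogues of Theorem~\ref{thm:gap} appear in~\cite{BCSV,CP}.

\section{Preliminaries}\label{sec:pre}

We first collect the known facts that we need, and then prove the avoidance estimates on which the rest depends.

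From now on $\kappa\in(0,8)$, and polygons have at most $N$ links. Unless stated otherwise, positive constants $C,c$ and those implicit in $\asymp$ depend only on $\kappa$ and $N$. We write $\St=\R\times(0,\pi)$ and call its two sides the \emph{top} and the \emph{bottom}. \emph{Line $t$} is the segment $\{\re z=t\}$, and sets such as $\{\re z>t\}$ are understood inside the strip.

Given a crosscut $\sigma$ and one of its sides, the \emph{exploration up to $\sigma$} records each curve, from each of its endpoints on that side, until it first hits $\sigma$. A curve that does not hit $\sigma$ is recorded entirely. We denote by $\sL_t$ and $\sR_t$ the explorations up to line $t$ from the left and from the right.

\subsection{Boundary Perturbation and Partition Functions}

Let $h=(6-\kappa)/(2\kappa)$ and $\mathbf c=(3\kappa-8)h$. For a Dobrushin domain $D$, let $\PP_D$ be the law of the $\SLE_\kappa$ and $H_D$ the boundary Poisson kernel, which increases with $D$. Covariant quantities are computed in fixed local coordinates at the marked prime ends. Let $\mu_D(A,B)$ be the Brownian loop measure of the loops in $D$ that meet both $A$ and $B$, normalized so that (F2) holds.

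\begin{itemize}
\item[(F1)] The $\SLE_\kappa$ in $(\St;-\infty,+\infty)$ meets a given disc of radius $r$ with probability at most $Cr^\beta$, where $\beta=1-\kappa/8$~\cite[Theorem~1.1]{RZ}.

\item[(F2)] Let $U\subset D$ agree near the two marked points. On curves at positive distance from $D\setminus U$,
\[
H_U^h\,\PP_U(d\eta)=\exp\big(\mathbf c\,\mu_D(\eta,D\setminus U)\big)\,H_D^h\,\PP_D(d\eta).
\]
See~\cite[Section~5]{LSW} and~\cite[Lemmas~2.2 and~2.3]{BPW}, the latter applied once on each side. Moreover, $\PP_D[\eta\subset\overline U]>0$~\cite[Proposition~2.1]{Zhan}.

\item[(F3)] For any ordering of the links of a polygon $D$,
\[
\cZ(D)\,\QQ_D(d\eta_1,\dots,d\eta_N)=\prod_jH_{D_j}^h\,\PP_{D_j}(d\eta_j).
\]
Here $D_j$ is the component of $D\setminus\bigcup_{i<j}\eta_i$ carrying the $j$th link, and the factor is zero if there is none. The total mass $\cZ(D)$ equals the product of $H_D^h$ over the links, times a positive, smooth, conformally invariant function of the marked points. See~\cite{PW,Wu}, \cite[Section~3]{Zhan}, and~\cite[Theorems~1.2 and~1.3]{AHSY}.

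\item[(F4)] Reveal some of the curves, or initial or terminal segments up to stopping times. The remainder consists of independent global multiple SLEs in the remaining components. This follows from uniqueness and from the Markov property and reversibility~\cite{ZhanRev,IG3} of the chordal SLE; see also~\cite[Theorem~1.3]{AMY}.

\item[(F5)] In $\HH$, until it swallows a marked point, the curve from $x_1$ is a Loewner chain $(g_t,W_t)$ whose law is the $\SLE_\kappa$ weighted by the local martingale $\prod_{i>1}g_t'(x_i)^h\,\cZ(W_t,g_t(x_2),\dots,g_t(x_{2N}))$~\cite{PW,AHSY}.
\end{itemize}

The product in (F3) also defines $\cZ\QQ$ for an open set with several simply connected components.

\begin{lemma}\label{lem:local}
Let two such open subsets of $\St$ coincide in $\{\re z>t\}$ and have the same links, and let $m\ge1$. On configurations that stay in $\{\re z>t+m\}$, their measures $\cZ\QQ$ agree up to a factor $\exp(\pm Ce^{-cm})$.
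\end{lemma}

\begin{proof}
Use (F2) to compare each factor of (F3) with the corresponding factor in the common part of the two domains. The loops involved cross a rectangle of length $m$ in $\St$, and such loops have mass at most $Ce^{-cm}$.
\end{proof}

\begin{lemma}\label{lem:RN}
Let the polygons $D,D'\subset\St$ contain $\{\re z>s\}$. Suppose that all links join $\{\re z\le s\}$ to $\{\re z>s+1\}$, with the same right endpoints in both polygons. Let $b$ be obtained by following the curves from the right, one after another, up to stopping times no later than their hitting times of line $s+1$. Then
\[
\frac{d\QQ_D}{d\QQ_{D'}}(b)\asymp\frac{\cZ(D\setminus b)\,\cZ(D')}{\cZ(D'\setminus b)\,\cZ(D)} .
\]
\end{lemma}

\begin{proof}
By (F4) and telescoping, it suffices to consider one segment. It swallows no marked point, since that point would be cut off from its partner. Uniformize both domains, and let $\psi_t$ be the transition map conjugated by the two Loewner flows. By~\cite[Proposition~5.3]{LSW}, the chordal SLEs of the two coordinates have relative density
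\[
\Big(\frac{\psi_t'(W_t)}{\psi_0'(W_0)}\Big)^h\exp\Big(-\frac{\mathbf c}6\int_0^tS\psi_r(W_r)\,dr\Big),
\]
where $S$ is the Schwarzian derivative. The first factor combines with the weights of (F5) to give the asserted ratio. By~\cite[Section~7]{LW}, the integral is a constant multiple of the difference, between the two domains, of the mass of loops that meet both the segment and line $s$. It is therefore bounded.
\end{proof}

\subsection{An Avoidance Estimate for Chordal SLEs}

A \emph{test function} is a continuous function $u\ge0$ on the prime end closure of a domain that is locally Lipschitz inside. Its \emph{energy} is $\int|\nabla u|^2$. It is \emph{admissible} if every point $z$ can be joined to the boundary by a path on which $u\ge u(z)$. Admissibility is preserved by conformal maps, by restriction to subdomains, and by $u\mapsto(au-b)^+$ with $a>0$. We set $B_k=[k\pi,(k+1)\pi]\times[0,\pi]$.

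\begin{lemma}\label{lem:small}
Let $\eta$ be an $\SLE_\kappa$ in a Dobrushin domain. Let $u$ be a test function of energy at most $M$ that vanishes on one of the two closed boundary arcs. Then $\PP[\max_\eta u\ge1]\le CMe^{-c/M}$. More precisely, if the domain is $\St$, the arc is the top, and $e_k$ is the energy in $B_k$, then
\begin{equation}\label{eq:box}
\PP\big[\eta\text{ meets }B_k\cap\{u\ge1\}\big]\le Ce_k\,e^{-c/e_k}.
\end{equation}
\end{lemma}

\begin{proof}
By conformal invariance it suffices to prove~\eqref{eq:box}, and we may assume that $e_k$ is small. Since $u$ vanishes on one side of $B_k$, Trudinger's inequality gives $\int_{B_k}\exp(cu^2/e_k)\le C$. By Jensen's inequality, the mean $u_Q$ over a dyadic subsquare $Q$ of generation $n$ satisfies $u_Q^2\le C(n+1)e_k$. Hence $u_Q\le1/2$ in generation $n_0=\lfloor c/e_k\rfloor$, for a suitable $c$.

Suppose that $u(z)\ge1$, and let $Q_n\ni z$ be nested dyadic squares. As $u_{Q_n}\to u(z)$, for some $i\ge0$ the means over $Q_{n_0+i}$ and $Q_{n_0+i+1}$ differ by at least $\frac14(i+1)^{-2}$. By the Poincar\'e inequality, $Q_{n_0+i}$ then carries energy at least $c(i+1)^{-4}$. Generation $n_0+i$ has at most $Ce_k(i+1)^4$ such squares. By (F1), the probability in~\eqref{eq:box} is at most $Ce_k\sum_i(i+1)^42^{-\beta(n_0+i)}$.
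\end{proof}

This says nothing about boxes of large energy. In those, we steer the curve.

\begin{lemma}\label{lem:steer}
For every $r\in(0,\pi)$ there is $C_r$ such that, for every finite $J\subset\Z$, the $\SLE_\kappa$ in $\St$ avoids $\bigcup_{k\in J}B_k\cap\{\im z\le\pi-r\}$ with probability at least $e^{-C_r|J|}$.
\end{lemma}

\begin{proof}
Map to $\HH$ by the exponential, and let $W$ be the driving function. Put $\Lambda=e^\pi$ and $t_i=\Lambda^{2i}$. Let $\tau_i\le t_i$ be the hitting time of the circle of radius $\Lambda^i$. For $d\ge2$,
\begin{equation}\label{eq:return}
\PP\big[\eta\text{ visits }\{|z|\le\Lambda^{i+1-d}\}\text{ after }\tau_i\ \big|\ \eta[0,\tau_i]\big]\le Ce^{-cd}.
\end{equation}
Indeed, the two circular arcs from the tip to $\R$ cut off two regions. Apply Lemma~\ref{lem:small} to the function equal to $\min\{1,\log(\Lambda^i/|z|)/((d-1)\pi)\}$ in one of these regions and to zero elsewhere. Its energy is at most $1/(d-1)$.

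We choose $K$ large depending on $r$, and then $m$ large depending on $K$. Let $d_i=\max\{m,\dist(i,J)\}$, and call $i$ \emph{near} if $\dist(i,J)\le m$. Let $E_i$ be the event that $|W_s-W_{t_i}|\le d_i\Lambda^i$ on $[t_i,t_{i+1}]$ and, if $i$ is near, also
\[
W_s-W_{t_i}\le\Lambda^i\ \text{ on }[t_i,t_{i+1}],\qquad W_{t_{i+1}}-W_{t_i}\le-K\Lambda^{i+1}.
\]
For near $i$ we have $\PP[E_i]\ge2q$, where $q=q(K)\in(0,1/4]$ does not depend on $m\ge2K\Lambda$. For other $i$ we have $\PP[E_i]\ge1-Ce^{-cd_i}$. Let $F_i$ be the event that $\eta[t_i,t_{i+1}]$ avoids $\{|z|\le\Lambda^{i+1-d_i}\}$, and let $G_i=\bigcap_{l<i}(E_l\cap F_l)$. By a union bound, $\PP[G_i]\to1$ as $i\to-\infty$.

\emph{The probability of $G_\infty$.} On $G_l$, the hull at time $t_l$ has radius at most $4d_l\Lambda^l$~\cite[Lemma~4.13]{Law05}. For $l=i-\lceil\sqrt{d_i}\rceil$ and $m$ large, this forces $t_l<\tau_i$. By~\eqref{eq:return} and independence of increments,
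\[
\PP[G_{i+1}]\ge\PP[E_i]\,\PP[G_i]-Ce^{-cd_i}\,\PP[G_l].
\]
Suppose that $\PP[G_{j+1}]\ge q\PP[G_j]$ for all $j<i$, as is the case for very negative $i$. Then
\[
\PP[G_{i+1}]/\PP[G_i]\ge\PP[E_i]-Ce^{-cd_i}q^{-\lceil\sqrt{d_i}\rceil}.
\]
For $m$ large, this is at least $q$ if $i$ is near, and at least $1-e^{-c'd_i}\ge q$ otherwise. By induction, these bounds hold for all $i$. At most $(2m+1)|J|$ indices are near, and at most $2|J|$ lie at any given distance from $J$. Hence $\PP[G_\infty]\ge e^{-C_r|J|}$.

\emph{The curve on $G_\infty$.} Let $k\in J$, and rescale so that $k=0$. We must show that $\eta$ misses every $z$ with $1\le|z|\le\Lambda$ and $\arg z\le\pi-r$. After time $t_m$, this is ensured by the events $F_i$. Before that time, the events $E_i$ give, for $m$ large,
\[
W_s\le\tfrac14-(K-1)\Lambda^{-1}\sqrt s,\qquad 0\le s\le t_m .
\]
Now $\re g_s(z)$ increases as long as it exceeds $W_s$. So $z$ is not swallowed by time $t_m$ if $\re z>1/4$. Otherwise $\im z\ge y$ for some $y=y(r)\in(0,1)$. Then $z$ survives until time $s_0=y^2/8$, and $|g_{s_0}(z)-z|\le1$. If $K$ is large, then $W_s\le-\Lambda-2\le\re g_{s_0}(z)-1$ on $[s_0,t_m]$. So $z$ survives until time $t_m$ in this case too.
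\end{proof}

\begin{proposition}\label{prop:avoid}
In Lemma~\ref{lem:small}, suppose also that $u$ is admissible. Then $\PP[\max_\eta u<1]\ge\theta$ for some $\theta=\theta(\kappa,M)>0$.
\end{proposition}

\begin{proof}
Work in $\St$, with $u=0$ on the top. Suppose that $u(z)\ge1$, where $z$ is at distance $s$ from the top. Then $z$ is joined to the bottom within $\{u\ge1\}$. So $u$ varies by at least one on every semicircle of radius in $(s,\pi)$ centered at the point of the top above $z$. This gives $M\ge\pi^{-1}\log(\pi/s)$, that is, $s\ge r:=\pi e^{-\pi M}$.

Let $n(\varepsilon)$ be the number of $k$ with $e_k>\varepsilon$. By Lemma~\ref{lem:steer} and~\eqref{eq:box},
\[
\PP[\max\nolimits_\eta u<1]\ge e^{-C_rn(\varepsilon)}-CMe^{-c/\varepsilon}.
\]
Choose $\varepsilon_0$ with $CMe^{-c/(2\varepsilon_0)}\le1/2$, and then $\varepsilon_1$ with $\frac c{2C_r}\log(\varepsilon_0/\varepsilon_1)>M$. Since $\int_0^\infty n(\varepsilon)\,d\varepsilon\le M$, some $\varepsilon\in[\varepsilon_1,\varepsilon_0]$ satisfies $C_rn(\varepsilon)\le c/(2\varepsilon)$. We may thus take $\theta=\frac12e^{-c/(2\varepsilon_1)}$.
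\end{proof}

\subsection{Avoidance for Multiple SLEs}

\begin{corollary}\label{cor:multi}
Let $u$ be a test function of energy at most $M$ in a polygon, vanishing on a closed boundary arc $I$. With $\QQ$-probability at least $1-Ce^{-c/M}$, we have $u<1$ on all curves with both endpoints in $I$. If $u$ is admissible, this probability is also at least $\theta(\kappa,N,M)>0$.
\end{corollary}

\begin{proof}
Number these curves so that each comes after those nested between it and $I$. Resample them in this order, which preserves $\QQ$. If $u<i/N$ on the new $\eta_i$ for all $i<j$, then $(Nu-j+1)^+$ vanishes on one arc of $U_j$. Apply Lemma~\ref{lem:small} or Proposition~\ref{prop:avoid} to this function to get $u<j/N$ on the new $\eta_j$.
\end{proof}

\begin{corollary}\label{cor:noreturn}
Let line $t$ be a crosscut of a polygon $D\subset\St$, and let $m\ge1$. The following statements and their mirror images hold.
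\begin{enumerate}
\item[(i)] The probability that a curve with both endpoints left of line $t$ reaches line $t+m$ is at most $Ce^{-cm}$.
\item[(ii)] Given $\sL_t$, the probability that an unexplored part of a curve reaches line $t-m$ is at most $Ce^{-cm}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use $u=\min\{1,(\re z-t)^+/m\}$, which has energy at most $\pi/m$. For (ii), the tips divide line $t$ into at most $2N+1$ crosscuts, each of which cuts off an unmarked open arc of the remaining polygon. For each of them, use $u=\min\{1,(t-\re z)/m\}$ behind that crosscut and $u=0$ elsewhere.
\end{proof}

\section{Uniform Ergodicity in a Fixed Polygon}\label{sec:doeblin}

In this section, constants may depend on the polygon. By conformal invariance, we take $\Omega=(0,1)^2$ with all marked points in the interior of its lower side. Let $I_j$ be the closed segment between the endpoints of $\eta_j$. We number the links so that $I_i\subset I_j$ implies $i\le j$. Let $A_j$ be the union of $I_j$ and the curves $\eta_i$ with $I_i\subsetneq I_j$.

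\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:tv}]
Let $T_j$ be the closed $\varepsilon$-neighborhood in $\overline\Omega$ of the semicircle with diameter $I_j$, and let $V_j$ be the open $2\varepsilon$-neighborhood of this semicircle in $\Omega$. For small $\varepsilon$, the set $V_j$ is disjoint from $T_i$ for $i\ne j$, and from the $N\varepsilon$-neighborhood of $I_i$ for $i<j$. With probability $N^{-2N}$, the first $2N$ updates come in the order $1,\dots,N,N,\dots,1$. Condition on this.

In the first sweep, suppose that $\eta_i$ is within $i\varepsilon$ of $I_i$ for all $i<j$. The function
\[
u=\min\big\{1,(\varepsilon^{-1}\dist(z,I_j)-j+1)^+\big\}
\]
vanishes on $A_j$. It is admissible, because it is nondecreasing in $\im z$. By Proposition~\ref{prop:avoid}, the new $\eta_j$ stays within $j\varepsilon$ of $I_j$ with probability bounded below.

This remains true if $U_j$ is pinched. The domains in (R) carry energies $M_k$ whose sum is at most the energy $M$ of $u$. The probability is then at least $\prod_k\max\{\theta(\kappa,M),1-CM_k\}$, which is bounded below in terms of $\kappa$ and $M$.

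In the second sweep, suppose that the first sweep succeeded and that $\eta_i\subset T_i$ for all $i>j$. Then $V_j\subset U_j\subset\Omega$. By (F2), the law of the new $\eta_j$ dominates $c\nu_j$, where $\nu_j\neq0$ is the law of the SLE in $\Omega$ restricted to curves in $T_j$.

Hence $P^{2N}(x,\cdot)\ge c\,\nu_1\otimes\dots\otimes\nu_N$ for all $x$. Since $\QQ$ is stationary, Doeblin's theorem gives the claim.
\end{proof}

\section{Decay of Correlations between Scales}\label{sec:decay}

The \emph{maximal correlation} $\rho(\cA,\cB)$ of two $\sigma$-fields is the supremum of $\E[fg]$ over centered $f\in L^2(\cA)$ and $g\in L^2(\cB)$ of norm one. The aim of this section is the following estimate, which is uniform in the marked points.

\begin{proposition}\label{prop:decay}
Let $\sigma,\sigma'$ be disjoint crosscuts of a polygon at extremal distance at least $m$. Explore up to each of them from the side that does not contain the other. The two explorations have maximal correlation at most $Ce^{-c\sqrt m}$.
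\end{proposition}

Call $D\subset\St$ an \emph{$n$-polygon} if it contains $\{\re z>0\}$ and has no marked point with real part in $(0,n]$. Its links are \emph{left}, \emph{right}, or \emph{through} links, according to where their endpoints lie. Two $n$-polygons \emph{match} if they have the same marked points on the right and the same right links. Let $\varphi(n)$ be the supremum, over matching pairs, of the total variation distance between the two laws of $\sR_n$. The function $\varphi$ is nonincreasing.

\begin{lemma}\label{lem:overlap}
There are $n_0$ and $\theta>0$, depending only on $\kappa$ and $N$, such that $\varphi(n_0)\le1-\theta$.
\end{lemma}

\begin{proof}
We show that, for large $n$, the law of $\sR_n$ dominates $\theta$ times a probability measure that is the same for all matching polygons. By Corollary~\ref{cor:noreturn}(i), the left exploration up to a suitable fixed line completes all left links with probability at least $1/2$. By (F4) and a translation, we may therefore assume that there are no left links.

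Let $\eta=(\eta_1,\dots,\eta_p)$ be the through curves, numbered from the top, and let $\zeta$ be the family of right curves. Let $\QQ'_D$ be the global $p$-$\SLE_\kappa$ in $D$ with the right links deleted. If $p=0$, only Step~3 is needed.

\emph{Step 1: Separation.} For $j=1,\dots,p$ in turn, consider the vertical crosscut of $D\setminus(a_1\cup\dots\cup a_{j-1})$ that rises from the point $p+1-j$ of the bottom. Let $a_j$ be the curve $\eta_j$ followed from the left until it hits this crosscut. Define $b_j$ in the same way from the right, using the point $p+j$. Write $a=(a_j)$ and $b=(b_j)$, and let $V$ be the polygon that remains after revealing both.

No marked point has real part in $(0,n]$. So, for $j\ge2$, the crosscut that stops $a_j$ ends on the lower side of $a_{j-1}$, and it separates the starting point of $\eta_j$ from the segments below the earlier tips. It follows that $a\subset\{\re z\le p\}$, and likewise $b\subset\{\re z\ge p+1\}$. Moreover, the $2p$ tips are joined to the points $1,\dots,2p$ of the bottom by vertical crosscuts of $V$.

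Call $a$ or $b$ \emph{good} if it avoids $K=[\frac12,2p+\frac12]\times[0,\frac\pi2]$. Apply Corollary~\ref{cor:multi} to a fixed function that equals one on $K$, is nonincreasing in $\im z$, and vanishes outside $(0,2p+1)\times[0,\pi)$. We obtain
\[
\QQ_D[a\text{ and }b\text{ are good}]\ge2\theta_1,
\]
where $\theta_1>0$ does not depend on $D$ or $n$.

If $a$ and $b$ are good, each of the $2p$ boundary arcs of $V$ has harmonic measure at least $c$ from the center of $K$. This is clear for the bottom arc. For each of the others, a Brownian motion can travel inside $K$ to the column between two consecutive crosscuts and then go up that column. Hence the conformal type of $V$ lies in a fixed compact set. By (F3),
\[
\cZ(V)\asymp\prod_jH_V(x_j,y_j)^h,
\]
where $x_j$ and $y_j$ are the tips of $a_j$ and $b_j$.

\emph{Step 2: Factorization.} The domain $V$ contains the rectangle $(p,p+1)\times(0,\pi)$. Let $H_-$ be the Poisson kernel of the part of $V$ left of line $p+\frac13$, and $H_+$ that of the part right of line $p+\frac23$. Then
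\[
H_V(x,y)=\text{const}\cdot\iint H_-(z,x)\,G_V(z,z')\,H_+(z',y)\,|dz|\,|dz'|,
\]
where $z$ and $z'$ run over these two lines. The Green function $G_V$ lies between those of the rectangle and of $\St$, so $G_V(z,z')\asymp\sin(\im z)\sin(\im z')$. For good $a$ and $b$, we conclude that $\cZ(V)$ is comparable to a function of $(D,a)$ times a function of $b$.

By (F4) and Lemma~\ref{lem:RN}, the measures $\QQ'_D(db\mid a)$ restricted to good $b$ are thus proportional to each other up to bounded factors, as $D$ ranges over matching polygons and $a$ over good values. Integrating over $a$ gives
\begin{equation}\label{eq:factor}
\QQ'_D(db;\ a\text{ and }b\text{ good})\asymp r(D)\,\nu(db),
\end{equation}
where $r(D)$ is a number and the measure $\nu$ is the same for matching polygons.

\emph{Step 3: The right links.} Let $b^0$ consist of the through curves followed from the right up to line $2p+1$. It is a function of $b$. Let $E$ be the event that the rest of $\eta$ stays left of line $n/2-1$, and let $F$ be the event that $\zeta$ stays right of line $n/2$. By Corollary~\ref{cor:noreturn}, for large $n$ we have
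\[
\QQ'_D[E\mid b^0]\ge\tfrac12,\qquad\QQ_D[E\cap F]\ge1-\theta_1 .
\]
Let $w(b^0,d\zeta)$ be the measure $\cZ\QQ$ of the right links in $\St\setminus b^0$, restricted to $F$. By (F3) and Lemma~\ref{lem:local}, on $E\cap F$ the measure $\QQ_D$ is comparable to
\[
\widetilde\QQ_D(d\eta,d\zeta)=r'(D)\,\QQ'_D(d\eta)\,w(b^0,d\zeta)
\]
for some number $r'(D)$.

Since $\QQ'_D[E\mid b^0]\ge1/2$, the law of $(b^0,\zeta)$ under $\QQ_D$ dominates $c$ times the corresponding marginal of $\widetilde\QQ_D$. Now restrict $\widetilde\QQ_D$ to good $a$ and $b$. The restriction has mass at least $c\theta_1$. By~\eqref{eq:factor}, its marginal is comparable to a multiple of $\nu(db^0)\,w(b^0,d\zeta)$, a measure that is the same for matching polygons. Since $(b^0,\zeta)$ determines $\sR_n$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:phi}
We have $\varphi(n)\le Ce^{-c\sqrt n}$.
\end{lemma}

\begin{proof}
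Let $m,n\ge1$ and $t=n_0+2m$. Take two matching $(t+n)$-polygons and an event determined by $\sR_{t+n}$. Let $\xi$ and $\xi'$ be its conditional probabilities given $\sL_t$ in the two polygons. By (F4), we always have $|\xi-\xi'|\le\varphi(n)$.

By Lemma~\ref{lem:overlap}, we can couple the two configurations so that their explorations $\sR_{n_0}$ agree with probability at least $\theta$. By Corollary~\ref{cor:noreturn}, the following holds in both configurations outside an event of probability $Ce^{-cm}$: no left curve reaches line $t-m$, and no through curve returns to line $n_0$ after reaching line $t-m$ from the left.

When all this happens, the two explorations $\sL_t$ coincide in $\{\re z>t-m\}$ and leave the same links. Given $\sL_t$, the remaining curves stay right of line $t-m/2$ with probability at least $1-Ce^{-cm}$, by Corollary~\ref{cor:noreturn}(ii). Lemma~\ref{lem:local} then gives $|\xi-\xi'|\le Ce^{-cm}$. Therefore
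\[
\varphi(n+n_0+2m)\le(1-\theta)\varphi(n)+Ce^{-cm}.
\]
Iterating $m$ times gives $\varphi(1+m(n_0+2m))\le Ce^{-cm}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
We may assume that $m$ is large. Map the polygon to $\St$, sending a boundary point beyond $\sigma$ to $-\infty$ and one beyond $\sigma'$ to $+\infty$. By the Ahlfors distortion theorem~\cite[Chapter~4]{Ahl}, the two crosscuts are separated by a rectangle of length at least $\pi m-C$. It contains a rectangle of length $n\ge cm$ without marked points, which we translate to $[0,n]\times[0,\pi]$.

The two explorations are functions of $\sL_0$ and $\sR_n$. By (F4), every conditional law of $\sR_n$ given $\sL_0$ is within $\varphi(n)$ of its unconditional law. The standard inequality between the $\rho$- and $\phi$-mixing coefficients~\cite{Bra} then bounds the maximal correlation by $2\sqrt{\varphi(n)}$. Lemma~\ref{lem:phi} finishes the proof.
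\end{proof}

\section{The Spectral Gap}\label{sec:gap}

We prove Theorem~\ref{thm:gap} by bounding the maximal correlation between one curve and all the others. Section~\ref{sub:poly} gives a bound that is polynomial in the number of scales, and Section~\ref{sub:ims} makes it uniform. Section~\ref{sub:rate} completes the proof of Theorem~\ref{thm:tv}.

On centered functions, the sum of the conditional expectations given $\cA$ and given $\cB$ has norm at most $1+\rho(\cA,\cB)$. Hence
\begin{equation}\label{eq:two}
(1-\rho(\cA,\cB))\Var(f)\le\E[\Var(f\mid\cA)]+\E[\Var(f\mid\cB)].
\end{equation}

Every link pattern pairs two neighboring points. Let $X$ be the corresponding curve and $Y$ the family of the others. We take $\Omega=\St$, with $X$ running from $-\infty$ to $+\infty$ and all endpoints of $Y$ on the bottom. For $f\in L^2(X)$, set
\[
Tf=\E\big[\E[f\mid Y]\bigm|X\big],\qquad\cE(f)=\E[\Var(f\mid Y)]=\|f\|^2-\langle f,Tf\rangle .
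\]
Let $\Gamma(L)$ be the smallest constant such that $\Var(f)\le\Gamma(L)\,\cE(f)$ for all $f\in L^2(X)$, in all polygons where the endpoints of $Y$ lie in an interval of length $L$. Let $\cF_t$ and $\cG_t$ be generated by $X$ followed up to line $t$ from the left and from the right, respectively.

\subsection{A Polynomial Bound}\label{sub:poly}

\begin{lemma}\label{lem:finite}
For every $L$, we have $\Gamma(L)<\infty$.
\end{lemma}

\begin{proof}
Let the endpoints of $Y$ lie in $[0,L]$, and set $K_i=[-i,L+i]\times[0,i\pi/5]$. The following statements hold with some $\theta=\theta(\kappa,N,L)>0$.
\begin{itemize}
\item Given $Y$, the curve $X$ avoids $K_3$ with probability at least $\theta$, by Proposition~\ref{prop:avoid}.
\item Given such an $X$, the family $Y$ stays in $K_1$ with probability at least $\theta$, by Corollary~\ref{cor:multi} with $I=[0,L]$.
\item Given such a $Y$, the law of $X$ dominates $\theta$ times the law $\PP_\St$ conditioned to avoid $K_3$, by (F2).
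\end{itemize}
So the self-adjoint Markov operator $T^2$ satisfies a Doeblin condition with constant $\theta^3$. Its norm on centered functions is at most $1-\theta^3$.
\end{proof}

Conditioning on the two ends of $X$ leaves a polygon of controlled length, unless a tip is very close to the bottom.

\begin{lemma}\label{lem:window}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for $t-s\ge2$, $\cH=\cF_s\vee\cG_t$, and $f\in L^2(X)$,
\[
\E[\Var(f\mid\cH)]\le\big(\Gamma(t-s+C_\varepsilon)+2\big)\,\cE(f)+\varepsilon\|f\|^2 .
\]
One may omit $\cF_s$ from $\cH$ if no endpoint of $Y$ is left of $s$, and $\cG_t$ if none is right of $t$.
\end{lemma}

\begin{proof}
Let $B\in\cH$ be the event that a revealed tip has imaginary part less than $\delta$. Apply Lemma~\ref{lem:small} to logarithmic cutoffs around the points $s$ and $t$ of the bottom. For small $\delta=\delta(\varepsilon)$, it gives $\PP[B\mid Y]\le\varepsilon/2$. Hence
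\[
\E[\Var(f\mid\cH);B]\le\E[f^2;B]\le2\cE(f)+2\E\big[\E[f\mid Y]^2;B\big]\le2\cE(f)+\varepsilon\|f\|^2 .
\]

Outside $B$, let $V$ be the remaining polygon that carries the rest of $X$. We define a function $v$ on $V$. Between lines $s$ and $t$, put $v=(1-\im z/k(\re z))^+$, where $k=\pi$ on $[s+1,t-1]$, $k(s)=k(t)=\delta$, and $k$ is linear on the two remaining intervals. The left tip divides line $s$ into two crosscuts. Behind the upper one put $v=0$, and behind the lower one put
\[
v=\max\big\{(1-\im z/\delta)^+,\ \min\{1,s-\re z\}\big\}.
\]
If $\cF_s$ is omitted, put instead $v=(1-\im z/\delta)^+(1-s+\re z)^+$ left of line $s$. Proceed symmetrically on the right.

The energy of $v$ is at most $(t-s)/\pi+C(\delta)$. Map $V$ to $\St$, sending the ends of the rest of $X$ to $\pm\infty$, and let $L'$ be the length of the interval spanned by the other marked points. The image of $v$ equals one on this interval and zero on the top, so its energy is at least $L'/\pi$. Thus $L'\le t-s+C_\varepsilon$. By (F4),
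\[
\E[\Var(f\mid\cH);B^c]\le\Gamma(t-s+C_\varepsilon)\,\E[\Var(f\mid\cH,Y)]\le\Gamma(t-s+C_\varepsilon)\,\cE(f).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poly}
We have $\Gamma(L)\le C(1+L)^{3/2}$.
\end{lemma}

\begin{proof}
Let the endpoints of $Y$ lie in $[0,L]$ with $L\ge4$, and let $f$ be centered. By Proposition~\ref{prop:decay}, there is a constant $m$ such that $\rho(\cF_{L/2},\cG_{L/2+m})\le1/10$. Apply~\eqref{eq:two}, and then Lemma~\ref{lem:window} with $\varepsilon=1/20$ to the intervals $[L/2,L]$ and $[0,L/2+m]$. We obtain
\[
\Gamma(L)\le\tfrac52\big(\Gamma(L/2+C)+2\big).
\]
Iterate this along $L=2C+2^k$, starting from Lemma~\ref{lem:finite}, and note that $5/2<2^{3/2}$.
\end{proof}

\subsection{Localization in Scale}\label{sub:ims}

Let $\Pi_k=\E[\,\cdot\mid\cF_k]$ and $\Delta_k=\Pi_k-\Pi_{k-1}$. By Proposition~\ref{prop:decay}, the $\sigma$-field $\bigcap_k\cF_k$ is independent of every $\cG_t$, so it is trivial. Every centered $f\in L^2(X)$ is therefore the orthogonal sum of the $\Delta_kf$, $k\in\Z$. The operator $T$ is almost diagonal in this decomposition.

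\begin{lemma}\label{lem:band}
We have $\|\Delta_kT\Delta_l\|\le Ce^{-c\sqrt{|k-l|}}$.
\end{lemma}

\begin{proof}
Let $\cY_t$ be generated by the part of $\sL_t$ that belongs to $Y$. Let $(\cA_t,\cB_t)$ be either $(\cF_t,\cY_t)$ or $(\cY_t,\cF_t)$. We claim that, for $g\in L^2(\cA_k)$ and $m\ge2$,
\begin{equation}\label{eq:band}
\big\|\E[g\mid\cB_\infty]-\E[g\mid\cB_{k+m}]\big\|\le Ce^{-c\sqrt m}\|g\| .
\end{equation}
Using the two cases in succession gives $\|(1-\Pi_{k+2m})T\Pi_k\|\le Ce^{-c\sqrt m}$. As $T$ is self-adjoint, this proves the lemma.

To prove~\eqref{eq:band}, condition on $\cB_t$ with $t=k+m$, and center $g$. Let $D$ be the remaining component that contains $\{\re z>t\}$. Let $\sigma$ and $\sigma'$ be the vertical crosscuts of $D$ on lines $k$ and $k+m/2$ that start from the top in the first case, and from the bottom in the second. In the first case they exist because $Y$ does not touch the top. In the second case they exist unless the revealed part of $X$ touches $[k,\infty)$. If it does, the curves recorded in $\cY_k$ are cut off from $D$, and there is nothing to prove.

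The curves outside $D$ are independent of those in $D$, so we may average $g$ over them. Then $g$ is a function of the exploration of $D$ up to $\sigma$. Let $E$ be the event that the unrevealed parts of the curves generating $\cB_\infty$ stay right of line $k+m/2$. All their endpoints lie beyond $\sigma'$. So, for $v\in L^2(\cB_\infty)$, the variable $v1_E$ is a function of the exploration up to $\sigma'$. Proposition~\ref{prop:decay} gives
\[
|\E[gv1_E]|\le Ce^{-c\sqrt m}\|g\|\,\|v\|.
\]
By Corollary~\ref{cor:noreturn}(ii), we have $\PP[E^c\mid\sL_t]\le Ce^{-cm}$. Since $g$ is a function of $\sL_t$,
\[
|\E[gv1_{E^c}]|\le\|g1_{E^c}\|\,\|v\|\le Ce^{-cm}\|g\|\,\|v\|.
\]
These two bounds give~\eqref{eq:band} conditionally on $\cB_t$. It remains to square and integrate.
\end{proof}

\begin{proposition}\label{prop:rho}
The maximal correlation of $X$ and $Y$ is at most $1-c$, where $c=c(\kappa,N)>0$.
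\end{proposition}

\begin{proof}
We must show that $\cE(f)\ge c\|f\|^2$ for centered $f\in L^2(X)$. Let $\ell\ge1$ be an integer.

First suppose that $f=(\Pi_{s+2\ell}-\Pi_s)f$. Let $\cH=\cF_s\vee\cG_{s+2\ell+m}$, where $m$ is a large constant. Proposition~\ref{prop:decay}, applied conditionally on $\cF_s$, gives $\|\E[f\mid\cH]\|^2\le\frac14\|f\|^2$. By Lemma~\ref{lem:window} with $\varepsilon=1/4$ and Lemma~\ref{lem:poly},
\begin{equation}\label{eq:localgap}
\cE(f)\ge c\,\ell^{-3/2}\|f\|^2 .
\end{equation}

For general $f$, let $\chi(k)$ be proportional to $(1-|k|/\ell)^+$, with $\sum_k\chi(k)^2=1$. Put $f_j=\sum_k\chi(k-j)\Delta_kf$. Each $f_j$ satisfies~\eqref{eq:localgap}, and $\sum_j\|f_j\|^2=\|f\|^2$. Set
\[
\omega_{kl}=1-\sum_j\chi(k-j)\chi(l-j)=\tfrac12\sum_j\big(\chi(k-j)-\chi(l-j)\big)^2\le C\,\frac{(k-l)^2}{\ell^2}.
\]
By Lemma~\ref{lem:band},
\[
\sum_j\cE(f_j)=\cE(f)+\sum_{k,l}\omega_{kl}\langle\Delta_kf,T\Delta_lf\rangle\le\cE(f)+C\ell^{-2}\|f\|^2 .
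\]
Hence $\cE(f)\ge(c\ell^{-3/2}-C\ell^{-2})\|f\|^2$. We conclude by taking $\ell$ to be a large constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We use induction on $N$, the case $N=1$ being trivial. By Proposition~\ref{prop:rho} and~\eqref{eq:two}, every $f\in L^2(\QQ)$ satisfies
\[
c\Var(f)\le\E[\Var(f\mid Y)]+\E[\Var(f\mid X)].
\]
The first term is one of the $N$ terms in the theorem. Given $X$, the family $Y$ consists of independent global multiple SLEs with fewer than $N$ curves. The Efron--Stein inequality and the induction hypothesis bound the second term by a constant times the sum of the other $N-1$ terms.
\end{proof}

\subsection{The Rate in Total Variation for $\kappa\le4$}\label{sub:rate}

Let $\kappa\le4$, and return to the square $\Omega$ and the notation of Section~\ref{sec:doeblin}. We show that the two sweeps of updates produce a bounded density with a probability that depends only on $N$. Theorem~\ref{thm:gap} can then be applied.

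\begin{lemma}\label{lem:apart}
For $\delta,\varepsilon>0$ there is $\delta'>0$ with the following property. Let $U\subset\Omega$ be a Dobrushin domain and $A$ one of its two arcs. Let $E\subset\mathbb C\setminus U$ satisfy $\dist(E,A)\ge\delta$. Then $\PP_U[\dist(\eta,E)<\delta']\le\varepsilon$.
\end{lemma}

\begin{proof}
The function $u=\min\{1,2\dist(z,A)/\delta\}$ has energy at most $M=4/\delta^2$. Let $z\in U$ be within $\delta'<\delta/2$ of $E$. Then $u(z)=1$, and by the Beurling estimate the harmonic measure of $A$ from $z$ is at most $C\sqrt{\delta'/\delta}$. Map $U$ to $\St$ with $A$ as the top. The image of $z$ is within $C\sqrt{\delta'/\delta}$ of the bottom.

By~\eqref{eq:box}, the boxes with $e_k\le\varepsilon_1$ contribute at most $CMe^{-c/\varepsilon_1}$, which is less than $\varepsilon/2$ for small $\varepsilon_1$. There are at most $M/\varepsilon_1$ other boxes. The contribution of each tends to zero with $\delta'$, uniformly, because the SLE in $\St$ is translation invariant and does not touch the bottom.
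\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:tv}]
Perform the updates in the order $1,\dots,N,N,\dots,1$. Call two random sets \emph{apart} if the reciprocal of their distance is tight, uniformly in the initial configuration. Let $A_j'$ be the union of $\overline{\partial\Omega\setminus I_j}$ and the curves $\eta_i$ with $I_i\not\subset I_j$. By Lemma~\ref{lem:apart}, a newly sampled $\eta_j$ is apart from any subset of $A_j'$ that is apart from $A_j$. The same holds with $A_j$ and $A_j'$ exchanged.

Fix $d>0$ smaller than all distances between marked points, and let $O_j=\{z\in\partial\Omega:\dist(z,I_j)\ge d\}$. Call $i$ and $j$ \emph{unrelated} if $I_i\cap I_j=\emptyset$. We check two claims by induction along the updates.
\begin{enumerate}
\item[(a)] \emph{After each of its updates, $\eta_j$ is apart from $O_j$ and from every unrelated curve that has already been updated.} Indeed, these sets are apart from $A_j$ by the earlier instances of (a). Here we use that $O_j\subset O_i$ if $I_i\subset I_j$, and that $I_j\subset O_i$ if $i$ and $j$ are unrelated.

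\item[(b)] \emph{After its second update, $\eta_j$ is apart from $I_i\cup\eta_i$ whenever $I_i\subsetneq I_j$, and from $\eta_k$ whenever $I_j\subsetneq I_k$.} Indeed, such an $\eta_k$ is apart from $A_j$ by (b) for $k$. The set $I_i\cup\eta_i$ is apart from $A_j'$ by (a) and by (b) for these $k$.
\end{enumerate}

So there is $\delta>0$, depending on the polygon only, such that with probability at least $1/2$ every curve of the second sweep is sampled at distance at least $\delta$ from all other current curves. On this event, $U_j$ contains the $\delta$-neighborhood of the new curve in $\Omega$. It thus contains one of finitely many fixed subdomains joining the two endpoints, so $H_{U_j}$ is bounded below. The loop term in (F2) is bounded as well.

The law of the final configuration on this event is therefore at most a constant times the law of $N$ independent SLEs in $\Omega$, restricted to configurations with mutual distances at least $\delta$. By (F2) and (F3), the latter measure is at most a constant times $\QQ$.

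Let $p=\frac12N^{-2N}$. We have shown that $P^{2N}=G+B$ for nonnegative kernels $G$ and $B$, where every $G(x,\cdot)$ has mass $p$ and is at most $K\QQ$. Only $K$ depends on the polygon. By Theorem~\ref{thm:gap}, the positive semidefinite operator $P^{2N}$ has norm at most $1-\gamma$ on centered functions, where $\gamma=\gamma(\kappa,N)>0$. The identity
\[
P^{2Nk}=B^k+\sum_{i<k}B^i\,G\,P^{2N(k-1-i)}
\]
now gives
\[
\|P^{2Nk}(x,\cdot)-\QQ\|_{\mathrm{TV}}\le(1-p)^k+K\sum_{i<k}(1-p)^i(1-\gamma)^{k-1-i}.
\]
The right side decays exponentially in $k$, at a rate that depends only on $\kappa$ and $N$.
\end{proof}

\end{document}
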